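\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lt}[1]{\mathsf{#1}}

\title{On Approximating Reset Thresholds\\ within an Almost Linear Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove two lower bounds on the ratio within which the reset threshold of an
$n$-state binary automaton can be approximated in polynomial time. The best
earlier bound was $n^{1-\varepsilon}$. First, unless
$\mathcal{NP}\subseteq\mathrm{SUBEXP}$, the ratio $n/(\ln n)^C$ is impossible
for some constant $C$. Second, unless all nondeterministic polynomial time,
linear space computations on inputs of length $N$ can be simulated in
deterministic time $2^{o(N)}$, even the ratio
$\frac{n}{\ln n}\exp(\frac1{30}(\ln\ln n)^{1/6})$ is impossible. This excludes
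the ratio $O(n/\log n)$, which was open, and comes within a sublogarithmic
factor of the known algorithms.
\end{abstract}

\section{Approximation within $n/\mathrm{polylog}(n)$}
\label{sec_polylog}

An \emph{automaton} $\A=\langle Q,\Sigma,\delta\rangle$ consists of finite sets
of states and letters and a total function $\delta:Q\times\Sigma\to Q$. We
write $S.v$ for the image of $S\subseteq Q$ under a word $v$. A \emph{reset
word} is a word $v$ with $|Q.v|=1$, and $\A$ is \emph{synchronizing} if it has
one. The \emph{reset threshold} $rt(\A)$ is the least length of a reset word,
or $\infty$ if there is none. A \emph{sink} is a state fixed by all letters.

An algorithm \emph{approximates the reset threshold within ratio $r(n)$} if, on
every synchronizing $n$-state automaton $\A$, it returns a number between
$rt(\A)$ and $r(n)\,rt(\A)$. Lower bounds for this task also apply to finding
short reset words. Synchronizability can be tested in polynomial
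time~\cite{Ep90}, so we may assume that the algorithm returns $\infty$ on all
other automata.

Assuming $\mathcal{P}\ne\mathcal{NP}$, Berlinkov excluded every constant
ratio~\cite{BerConst}. Gerbush and Heeringa~\cite{GH} excluded a logarithmic
ratio for unbounded alphabets, and Berlinkov~\cite{Ber} did so for two letters.
The best upper and lower bounds that we know of are the following.

\begin{theorem}[\cite{GH}]
\label{th_GH}
For every $k\ge2$, the reset threshold of a binary automaton can be
approximated within ratio $\lceil\frac{n-1}{k-1}\rceil$ in time $n^{O(k)}$.
\end{theorem}

\begin{theorem}[Gawrychowski and Straszak~\cite{GS}]
\label{th_GS}
Let $\varepsilon>0$. If $\mathcal{P}\ne\mathcal{NP}$, the reset threshold of a
binary automaton cannot be approximated within ratio $n^{1-\varepsilon}$ in
polynomial time.
\end{theorem}

Szyku{\l}a and Zyzik~\cite[Section~1.3]{SZ} record as open whether some
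sublinear ratio, for instance $O(n/\log n)$, can be attained in polynomial
time. By Theorem~\ref{th_GH}, a ratio $n^{1-o(1)}$ can be attained in time
$2^{n^{o(1)}}$. So it is not $\mathcal{NP}$-hard unless $\mathcal{NP}$ lies in
$\mathrm{SUBEXP}=\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{N^\varepsilon})$.
This is why our hypotheses are stronger than $\mathcal{P}\ne\mathcal{NP}$.

In this section we exclude the ratio $n/(\ln n)^C$, and obtain a proof of
Theorem~\ref{th_GS} without the PCP theorem. In Section~\ref{sec_log} we extend
the construction to pass $n/\ln n$. As in~\cite{GS}, our automata have a sink,
and on a negative instance the states can be brought to it only in many small
portions.

All our alphabets have constant size, so the following standard encoding
(see~\cite{Ber}) suffices to reach two letters.

\begin{lemma}
\label{lem_binary}
From a $d$-letter $n$-state automaton $\A$ with a sink one can construct in
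polynomial time a binary automaton $\B$ with a sink that has between $n$ and
$dn$ states and satisfies $rt(\A)\le rt(\B)\le d\cdot rt(\A)+1$.
\end{lemma}
\begin{proof}
Let the letters be $a_1,\dots,a_d$. On $Q\times\{1,\dots,d\}$ put
$(p,i).0=(p,\min(i+1,d))$ and $(p,i).1=(p.a_i,1)$, and identify the copies of
the sink. A reset word of $\A$ gives one of $\B$ if we replace each $a_i$ by
$0^{i-1}1$ and prepend $1$. Conversely, a binary word acts on the first
components of $Q\times\{1\}$ as some word over $\Sigma$ that is no longer. \qed
\end{proof}

\subsubsection*{Tokens and laps.}
Our automata have the following form. A state other than the sink consists of a
\emph{position} from a set $\Omega$ and a \emph{memory}. The set of possible
memories may depend on the position. One memory is \emph{blank}, and we
identify $\Omega$ with the set of states having blank memory. We place a
\emph{token} on each of these states and describe transitions by saying what a
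token does.

The letter $\lt{clear}$ makes the memory blank and keeps the position. The
other letters form words called \emph{laps}. The laps make up a prefix-free
regular language. The memory includes the state of a \emph{parser}, a partial
automaton that can read exactly the prefixes of laps, and the blank memory
holds its initial state. A letter that the parser cannot read changes nothing.
The last letter of a lap either makes the memory blank or sends the token to
the sink, and no other letter sends a token to the sink. We shall also ensure
that
\begin{equation}
\label{eq_distinct}
\text{every proper prefix of a lap takes the tokens to distinct positions.}
\end{equation}
The \emph{loss} of a lap $v$ is $|\Omega|-|\Omega.v\cap\Omega|$.

\begin{lemma}
\label{lem_loss}
If every lap $v$ has loss at most $\varepsilon|v|$, then the reset threshold is
at least $|\Omega|/\varepsilon$.
\end{lemma}
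\begin{proof}
A reset word sends all tokens to the sink. The tokens outside the sink always
have the same parser state, so we may delete the letters that they ignore. The
remaining word is a product of laps and of proper prefixes of laps, each such
prefix being followed by $\lt{clear}$ or by the end of the word.
By~\eqref{eq_distinct}, only the laps can reduce the number of occupied
positions. For a lap $v$ and $S\subseteq\Omega$ we have
$|\Omega.v\cap\Omega|\le|S.v\cap\Omega|+|\Omega\setminus S|$. Hence $v$ reduces
this number by at most its loss. \qed
\end{proof}

During a lap a token may \emph{drop out}. This only sets a flag in its memory,
and the token continues to move like the others.

\subsubsection*{Tests.}
Fix a nondeterministic Turing machine that runs in polynomial time and linear
space, and fix an input. We may assume that the machine has one tape. We may
also assume that its configurations on this input are words over a fixed
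alphabet $\Delta$, all of one length $N$ proportional to the input length, and
that exactly one of them is accepting. Let $T=N^{O(1)}$ bound the number of
moves. Throughout, $N$ is large, and constants may depend on the machine.

Let $q=2^w$ be the least power of two exceeding $4N$, and put $W=q-1$. We
identify $\Delta$ with a set of nonzero elements of $\F_q$. A \emph{tape} is a
vector over $\F_q$ indexed by $\Z_W$. To \emph{add a word at cell $i$} is to
add its letters to the cells $i,i+1,\dots$.

A \emph{sweep} is a word over $\Delta\times\Delta$, of any length, whose first
component is a configuration and whose second component is a successor of that
configuration. The sweeps form a regular language. A \emph{test} is a word of
the form
\[
\vdash\,(\mathit{sweep}\ \sharp\ \square^*)^*\,\dashv .
\]
We read a test as a list of operations on two tapes $A$ and $B$, both initially
zero, with a common head that starts at cell $0$.
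\begin{itemize}
\item The letter $\vdash$ adds the initial configuration to $A$ at the head.
\item A letter $(a,a')$ adds $a$ to $A$ and $a'$ to $B$ at the head, and
advances the head by one cell. The letter $\square$ only advances the head.
\item The letter $\sharp$ outputs $A$ and replaces $(A,B)$ by $(B,0)$.
\item The letter $\dashv$ adds the accepting configuration to $A$ at the head
and outputs $A$.
\end{itemize}
The output tapes are the \emph{discrepancies} of the test.

\begin{lemma}
\label{lem_test}
If the input is accepted, there is a test of length $O(TW)$ that has at most
$T$ sweeps, all of length $N$, has only zero discrepancies, and returns the
head to cell $0$. Conversely, if all sweeps of a test are shorter than $W$ and
all its discrepancies are zero, then its sweeps are the moves of an accepting
computation on the input.
\end{lemma}
\begin{proof}
For the first claim, list the moves of an accepting computation and follow each
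by $\sharp\,\square^{W-N}$. For the second, note that a discrepancy is the sum
of two nonempty words that have nonzero letters and are shorter than $W$. It
vanishes only if the words are equal. So the first sweep starts from the
initial configuration, each later sweep starts from the result of the previous
one, and the last result is accepting. \qed
\end{proof}

We call the test from the first claim \emph{correct}. Tokens will compare
discrepancies with zero by a variant of polynomial
fingerprinting~\cite{Rabin}. Let $\zeta$ generate the multiplicative group of
$\F_q$.

\begin{lemma}
\label{lem_print}
Let $4\le m\le q/2$ and let $U$ be a set with $|U|\le q^{m-2}$. In time
$q^{O(m)}$ one can find elements $\theta_u\in\F_{q^m}\setminus\F_q$, $u\in U$,
such that for every nonzero tape $e$ the \emph{fingerprint}
\[
F_{u,b}(e)=\sum_{i\in\Z_W}\frac{e_i}{\theta_u\zeta^{b+i}-1}
\]
vanishes for fewer than $W/m$ pairs $(u,b)\in U\times\Z_W$.
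\end{lemma}
\begin{proof}
There are $q^{m-1}$ elements of trace $1$ over $\F_q$, and at most
$2q^{m/2}\le q^{m-1}/2$ of them have degree less than $m$. The others form at
least $q^{m-1}/(2m)\ge q^{m-2}$ conjugacy classes. Choose the $\theta_u$ from
distinct classes. The element $\theta_u\zeta^b$ has degree $m$ and trace
$\zeta^b$, so distinct pairs $(u,b)$ give distinct minimal polynomials.

The rational function $\sum_i e_i/(\xi\zeta^i-1)$ of $\xi$ is nonzero, since
its terms have distinct poles. It equals $h(\xi)/(\xi^W-1)$ with
$h\in\F_q[\xi]$ and $\deg h<W$. Each pair with $F_{u,b}(e)=0$ gives a different
irreducible factor of $h$ of degree $m$. \qed
\end{proof}

Every position will have a \emph{head coordinate} $b\in\Z_W$, which increases
by one whenever a letter advances the head. It lets a token bound the length of
a sweep with constant memory. Given an integer $1\le\lambda\le W/4$, mark some
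elements of $\Z_W$ so that the gaps between cyclically consecutive marks lie in
$[\lambda,2\lambda)$. A token with a \emph{$\lambda$-guard} drops out if $b$
steps onto a mark twice during one sweep. This never happens in a sweep of
length $\lambda$, and always happens in a sweep of length at least $4\lambda$.

A token \emph{checks a test with degree $m$ and index $u$} as follows, where
$u$ is determined by coordinates of its position that the test does not change.
It uses an $N$-guard and maintains $F_{u,b_0}(A)$ and $F_{u,b_0}(B)$, where
$b_0$ is its head coordinate at the start of the test. It drops out if a
discrepancy has a nonzero fingerprint. The updates depend only on $u$, the
letter and the current head coordinate, so $b_0$ need not be stored and
$O(q^{2m})$ memories suffice. Lemmas~\ref{lem_test} and~\ref{lem_print} give
the following.

\begin{corollary}
\label{cor_check}
No token drops out while checking a correct test. If the input is rejected and
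at least $W/m$ tokens with distinct pairs $(u,b)$ check the same test with
degree $m$, then one of them drops out.
\end{corollary}

There will be far more tokens than indices, so we let the indices vary with
time. Let $R$ be the least prime exceeding $\max(T,W^3)$. Every position has a
\emph{clock} $z\in\F_R$, which the letter $\lt{tick}$ increases by one. Some
other coordinates, with at most $2^W$ joint values, are chosen as the
\emph{label} $c$. Assign to the labels distinct polynomials $\varphi_c$ over
$\F_R$ of degree less than $W$. The \emph{name} of a token is
$(z,\varphi_c(z))\in\F_R^2$.

\begin{lemma}
\label{lem_names}
Suppose that at most $W$ tokens keep their labels while their clocks advance
together. Among any $R$ consecutive clock readings there is one at which those
of the tokens with distinct pairs $(c,z)$ have distinct names.
\end{lemma}
\begin{proof}
Tokens with different clocks have different names. Two tokens with equal clocks
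and different labels have equal names at fewer than $W$ of the readings. There
are fewer than $W^2$ pairs of tokens, and $R>W^3$. \qed
\end{proof}

\subsubsection*{Exit laps.}
Let $\Omega=\Omega_0\times\Z_W\times\F_R\times\Z_L$, where
$|\Omega_0|L\le2^W$. The last coordinate is the \emph{timer} $t$, which the
letter $\lt{wait}$ increases by one. Some elements of $\Omega_0$, and the
tokens having them as first coordinate, are declared \emph{eligible}. An
\emph{exit lap} is a word of the form
\[
\lt{start}\ (\mathit{test}\ \lt{tick})^*\ \lt{wait}^*\ \lt{exit}.
\]
Here the label consists of the first coordinate and the timer. Fix $m$ with
$4\le m\le q/2$ and $q^{m-2}\ge R^2$. An eligible token checks every test with
degree $m$, using its name as the index. The letter $\lt{exit}$ sends it to the
sink if it has not dropped out, $\lt{tick}$ has brought its clock to $0$ at
least twice, and $\lt{wait}$ has brought its timer to $0$ at least twice. All
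other tokens keep their positions at $\lt{exit}$.
Condition~\eqref{eq_distinct} holds because all positions are shifted in the
same way.

\begin{lemma}
\label{lem_exit}
If the input is accepted, some exit lap of length $2L+N^{O(1)}$ sends all
eligible tokens to the sink. If it is rejected, every exit lap $v$ has loss at
most $\frac{W}{mL}|v|$.
\end{lemma}
\begin{proof}
In the first case use $2R$ correct tests and $2L$ letters $\lt{wait}$.

In the second case the loss is the number of tokens sent to the sink. If it is
positive, then $v$ has more than $L$ letters and more than $R$ tests. Suppose
that $\lceil W/m\rceil$ tokens are sent to the sink. By Lemma~\ref{lem_names},
they have distinct pairs (name, head coordinate) in one of the tests. This
contradicts Corollary~\ref{cor_check}. So the loss is less than $W/m$. \qed
\end{proof}

We can now prove the first main result.

\begin{theorem}
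\label{th_polylog}
If $\mathcal{NP}\not\subseteq\mathrm{SUBEXP}$, there is a constant $C$ such
that the reset threshold of binary automata with a sink cannot be approximated
within ratio $n/(\ln n)^C$ in polynomial time.
\end{theorem}
\begin{proof}
Take a machine for SAT. Use exit laps only, with $\Omega_0$ consisting of one
eligible element and with a sufficiently large constant $m$. By
Lemmas~\ref{lem_binary}, \ref{lem_loss} and~\ref{lem_exit}, there is a constant
$a$ with the following property. For every $L$ with $N^a\le L\le2^N$, we can
construct in time $L^{O(1)}$ a binary automaton with a sink and with $n$
states, where $L\le n\le LN^a$. Its reset threshold is $O(L)$ if the input is
accepted, and at least $|\Omega|mL/W\ge L^2$ otherwise.

Let $h$ be nondecreasing with $h(L)\ge N^{a+1}$. On an accepted input, an
algorithm with ratio $n/h(n)$ returns $O(L^2/N)$, so it distinguishes the two
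cases. For $h(n)=(\ln n)^C$ with $C>a+1$, take
$L=\lceil\exp(N^{(a+1)/C})\rceil$. If such an algorithm exists for every $C$,
then SAT, and hence all of $\mathcal{NP}$, lies in $\mathrm{SUBEXP}$. \qed
\end{proof}

For $h(n)=n^\varepsilon$ a polynomial $L$ suffices, which gives
Theorem~\ref{th_GS}.

\section{Approximation within $n/\ln n$}
\label{sec_log}

Increasing $m$ in Lemma~\ref{lem_exit} lowers the loss, but it requires
exponentially many memories. We can afford them if only a small fraction of the
positions is eligible. We therefore add a second kind of lap which, on an
accepted input, merges the tokens in pairs until all are eligible. On a
rejected input such a lap must merge few pairs, and we arrange this in two
steps. An \emph{opening test} confines all mergers to a few groups of tokens.
Then \emph{tours} bring these groups simultaneously to the few places where a
large memory is available.

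We keep the machine and the numbers $N,T,q,w,W,R$. Put
\[
E(x)=\exp\bigl(\tfrac1{30}(\ln x)^{1/6}\bigr),\qquad E=E(N),\qquad
\rho=\tfrac12(\ln N)^{1/6}.
\]
Let $2=p_1<\dots<p_r$ be the primes up to $\rho$, and let $P$ be their product.
The prime number theorem gives $P=e^{(1+o(1))\rho}=E^{15+o(1)}$. Also
$w=E^{o(1)}$ and $E=N^{o(1)}$. Define
\begin{gather*}
m=\lfloor P^{6/5}\rfloor,\qquad
k=\Bigl\lceil\frac{W}{w^2m^4}\Bigr\rceil,\qquad
K=\Bigl\lceil\frac{W}{m^2}\Bigr\rceil,\qquad
L=2^{\lceil N/E\rceil},\\
s=2wm,\qquad g=w(2m^2+1),\qquad \ell=k(2g+2)+2 .
\end{gather*}
These choices give
\begin{equation}
\label{eq_sizes}
w=o(\ell),\qquad \ell=O(K/w),\qquad wK=o(\log L).
\end{equation}

Let $\Gamma$ be the disjoint union of $\{0,1\}^g$ and a set of $k$
\emph{seats}. The positions are
\[
(\sigma,\gamma,x,b,z,t)\in\Omega=
\{0,1\}^s\times\Gamma\times X\times\Z_W\times\F_R\times\Z_{sL},
\]
where $X$ is defined below. The tokens with a given value of $\gamma$ form a
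\emph{group}. Exit laps are as before, with degree $m$ and with $sL$ in place
of $L$. A token is eligible if $\sigma=0^s$. A \emph{merging lap} is a word of
the form
\[
\lt{open}\ \mathit{test}\ \lt{read}\ (\mathit{block}\ \lt{tick})^*\
\lt{wait}^*\ \lt{merge},
\]
where a block is a product of $J=O(w)$ tours. We describe its parts in turn.

\subsubsection*{The opening test.}
This test uses fingerprints of degree $w^2m^4$ with index $\gamma$.
Lemma~\ref{lem_print} applies because $|\Gamma|\le2^{g+1}$. These fingerprints
are too long to be stored, so we let them act on the coordinate $x$ instead.
The use of a register with arbitrary initial contents comes from catalytic
computation~\cite{Cat}. The polynomials below are those of Barrington, Beigel
and Rudich~\cite{BBR}, and we use them in the manner of matching vector
codes~\cite{Gro,Efr}. Matching vectors and catalytic computation were combined
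for another problem in~\cite{HPR}.

First we express the checking of a test by permutations. Choose $\mu=O(w)$ such
that the least common multiple of $2,\dots,\mu$ exceeds $2R$. Write
fingerprints as vectors of $w^3m^4$ bits in a basis over $\F_2$, and put
\[
Y=\prod_{\nu=1}^{w^3m^4}\ \prod_{a=2}^{\mu}\ (\F_2\times\F_2\times\Z_a).
\]
Component $(\nu,a)$ holds the $\nu$th bits of the fingerprints of $A$ and $B$,
and a counter modulo $a$. Letters add to these bits just as they add to the
fingerprints. Whenever $A$ is output, the first bit is added to the counter.
The letter $\sharp$ then swaps the two bits, erasing nothing. Thus, for given
$\gamma$ and current $b$, a letter induces a permutation $\pi$ of $Y$ that acts
on each component separately. The \emph{hidden value} $y$ of a token is the
image of $0\in Y$ under all the permutations induced during the opening test.

If all discrepancies have zero fingerprint, then $y=0$. The converse holds if
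the test has fewer than $2R$ sweeps. Indeed, the bits equal those of the true
fingerprints up to the first discrepancy with a nonzero fingerprint. If there
is such a discrepancy, then for some $\nu$ the counters $(\nu,a)$ are all
increased the same number of times, between $1$ and $2R$. By the choice of
$\mu$, one of them ends up nonzero.

The number $H$ of components is $O(w^4m^4)$, so $H<P^5$. Let $X_i$ be the
$\F_{p_i}$-span of the functions $Y\to\F_{p_i}$ that depend on fewer than
$p_i^5$ components, and put $X=X_1\times\dots\times X_r$. Each $X_i$ is
invariant under the permutations $\pi$, and
\[
\dim X_i\le(4\mu H)^{\rho^5}\le P^{6\rho^5}=N^{6/64+o(1)}.
\]
Hence $|X|\le2^{\sqrt N}$ and $|\Omega|=L^{1+o(1)}$. In particular, any choice
of label has at most $2^W$ values.

Let $|y|$ be the number of nonzero components of $y$, and define
\[
f_i(y)=\prod_{j=0}^{4}\Bigl(1-\binom{|y|}{p_i^j}^{p_i-1}\Bigr)\bmod p_i .
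\]
This is a polynomial of degree at most $p_i^5-1$ in the indicators of the
components being nonzero, so $f_i\in X_i$. By Lucas' theorem, $f_i(y)$ is $1$
if $p_i^5$ divides $|y|$ and is $0$ otherwise. Since $H<P^5$,
\begin{equation}
\label{eq_or}
f_i(0)=1\text{ for all }i,\quad\text{and each }y\ne0\text{ has }
f_i(y)=0\text{ for some }i.
\end{equation}

Now we describe what a token does, representing residues modulo $p_i$ by
integers in $[0,p_i)$. At $\lt{open}$ it stores $\beta_i=x_i(0)$ for
$i=1,\dots,r$, which takes $P$ memories. At each letter of the opening test it
replaces every $x_i$ by $x_i\circ\pi^{-1}$. So after the test we have
$\beta_i=x_i(y)$. The token uses an $N$-guard. In this test only, $\sharp$ also
advances the clock, and the token drops out if this brings the clock to $0$
twice.

At $\lt{read}$ the token puts $\beta_0=\sigma_1$ and replaces $x$ by $x'$,
where
\[
x_i'=x_i+\beta_{i-1}f_i\qquad(1\le i\le r).
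\]
It computes $\alpha_r=\beta_r$ and $\alpha_{i-1}=(x_i'(0)-\alpha_i)\bmod p_i$
for $i=r,\dots,1$. It then stores the bit $d=\alpha_0$ and forgets the
$\beta_i$. Two tokens are \emph{twins} if their positions after $\lt{read}$
differ exactly in $\sigma_1$.

\begin{lemma}
\label{lem_open}
Up to and including $\lt{read}$, the tokens have distinct positions. Moreover:
\begin{enumerate}
\item If the opening test is correct, no token drops out and every token has
$d=\sigma_1$.
\item Twins have the same hidden value. If it is nonzero, they have the same
bit $d$.
\item If the input is rejected, the tokens that have hidden value $0$ and have
not dropped out lie in at most $k$ groups.
\end{enumerate}
\end{lemma}
\begin{proof}
The test keeps $\sigma,\gamma,t$ and shifts $b,z$ equally for all tokens. For
fixed values of these coordinates it permutes $X$. The hidden value depends
only on the test and on $\gamma,b$, so twins share it. At $\lt{read}$ we have
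\begin{equation}
\label{eq_chain}
\beta_i\equiv x_i'(y)-\beta_{i-1}f_i(y)\pmod{p_i}.
\end{equation}
Thus $\sigma_1$, $y$ and $x'$ determine $\beta_1,\dots,\beta_r$ in turn, and
hence $x$. So $\lt{read}$ also keeps the positions distinct.

A correct test has fewer than $R$ sweeps, all of length $N$, so no token drops
out. It gives $y=0$. Then \eqref{eq_or} and~\eqref{eq_chain} yield
$\alpha_i=\beta_i$ for $i=r,\dots,0$, which proves Claim~1.

If $y\ne0$, choose $i$ with $f_i(y)=0$. By~\eqref{eq_chain}, the values
$\beta_i,\dots,\beta_r$ are determined by $x'$ and $y$ alone. So is $d$, which
proves Claim~2.

Suppose that the input is rejected and some token has not dropped out. Then the
test has fewer than $2R$ sweeps, all shorter than $4N\le W$. By
Lemma~\ref{lem_test} it has a nonzero discrepancy $e$. A token with hidden
value $0$ and initial head coordinate $b$ satisfies $F_{\gamma,b}(e)=0$.
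Claim~3 now follows from Lemma~\ref{lem_print}. \qed
\end{proof}

\subsubsection*{Tours.}
Consider four permutations of $\Gamma$: rotating the bits of every string,
flipping the first bit of every string, rotating the seats, and exchanging
$0^g$ with the first seat. Let $\mathcal G$ consist of letters for these
permutations, their inverses and the identity. Such a letter acts on the
coordinate $\gamma$.

\begin{lemma}
\label{lem_seat}
Every set of at most $k$ elements of $\Gamma$ is mapped into the seats by some
word in $\mathcal G^{\ell-2}$.
\end{lemma}
\begin{proof}
Repeat the following $k$ times. If the first seat holds no element of the set
and some element of the set is not seated, bring that element to $0^g$ with at
most $2g$ letters and exchange it with the first seat. Then, in any case,
rotate the seats. If an element remained unseated at the end, all $k$ seats
would hold other elements of the set, which is impossible. We have used at most
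$k(2g+2)=\ell-2$ letters, and we pad with the identity. \qed
\end{proof}

Fix a deterministic one-tape machine, the \emph{guide}, each move of which
emits a letter of $\mathcal G$. It starts on a blank tape of $\ell$ cells,
including two end markers. For every $v\in\mathcal G^{\ell-2}$ in turn it emits
$v$ and then the inverse of $v$, emitting the identity on all auxiliary moves.
After $2^{O(\ell)}$ moves it erases the tape and halts in its accepting
configuration. The guide does not depend on $\ell$.

A \emph{tour} is a test for the guide, written in a separate copy of the
letters, with two changes. The letter $\sharp$ after each sweep is replaced by
the letter of $\mathcal G$ that this move emits, and this letter is followed by
a test for the original machine:
\[
\vdash'\,(\mathit{sweep}'\ \mathit{letter}\ \mathit{test}\ \square'^{\,*})^*\,
\dashv'.
\]
The tours form a regular language of constant complexity. Their discrepancies
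are defined as before, with the letter of $\mathcal G$ acting as $\sharp$ and
the inner tests merely advancing the head. Within a block we number the cells
from the place of the head at the start of the block.

In blocks the label of a token is $(\sigma_2,\dots,\sigma_s,x,t)$. We denote
its name by $u$; it is constant during a block. A token checks an inner test
only if its $\gamma$ is a seat. It then uses degree $m^2$ and index
$(\gamma,u)$, which is possible since $kR^2\le q^{m^2-2}$.

All tokens check the tour itself, using an $\ell$-guard and one-bit
fingerprints. A \emph{table} $C$ assigns to each $i\in\Z_W$ an $\F_2$-linear
map $C[i]:\F_q\to\F_2$. We shall fix tables $C_{j,\gamma,u}$ for $1\le j\le J$,
$\gamma\in\Gamma$ and $u\in\F_R^2$. For each discrepancy $e$ of the $j$th tour
of a block, the token computes
\begin{equation}
\label{eq_bit}
\sum_{i\in\Z_W}C_{j,\gamma,u}[b+i](e_i)
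\end{equation}
and drops out if the result is $1$. Here $b$ is its head coordinate at the
start of the block, and $\gamma$ is its group coordinate when the first of the
two words forming $e$ is added. At most one letter of $\mathcal G$ is read
between these two words. So, apart from $j$, the token needs to store only two
partial sums and the last letter of $\mathcal G$ read in the tour.

A \emph{crew} is a set of $K$ triples
$(\gamma,u,b)\in\Gamma\times\F_R^2\times\Z_W$ involving at most $k$ values of
$\gamma$. A \emph{challenge} to a crew consists of an injection $\tau$ from
these values into $\Gamma$ and a nonzero tape $e$. The tape must be the sum of
two words over the guide's configuration alphabet, each shorter than $4\ell$,
added at arbitrary cells. The crew \emph{detects} the challenge \emph{at $j$}
if, for one of its triples, the sum~\eqref{eq_bit} with $\tau(\gamma)$ in place
of $\gamma$ equals $1$.

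\begin{lemma}
\label{lem_tables}
For some $J=O(w)$ one can construct tables in time $L^{O(1)}$ such that every
crew has a $j\le J$ at which it detects all challenges.
\end{lemma}
\begin{proof}
We have $|\Gamma|^k=2^{O(\ell)}$. The number of crews is at most
$|\Gamma|^k(kR^2W)^K=2^{O(wK)}$, so it is less than $2^{JK/8}$ for a suitable
$J=O(w)$. By~\eqref{eq_sizes}, each crew has at most
$|\Gamma|^kW^22^{O(\ell)}\le2^{K/8}$ challenges.

Choose the tables independently and uniformly at random. Fix a crew, a
challenge $(\tau,e)$ and a number $j$. The support of $e$ lies in an arc of
$\Z_W$ of length at most $W/2+4\ell$. Some arc of length $\lceil W/4\rceil$
contains the coordinate $b$ of at least $K/4$ triples. The translates of $e$ by
the elements of this second arc all lie in one arc shorter than $W$, and they
have distinct first nonzero cells there. Hence they are linearly independent
over $\F_2$. Moreover, triples with different $(\gamma,u)$ use different
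tables. So these triples compute independent uniform bits, and the challenge is
undetected at $j$ with probability at most $2^{-K/4}$.

A \emph{bad event} is specified by a crew and one challenge for each $j$. It
occurs if each of these challenges is undetected at its $j$. There are fewer
than $2^{JK/4}$ bad events, each of probability at most $2^{-JK/4}$. So the
expected number of bad events that occur is less than $1$.

Now fix the bits of the tables one at a time, never increasing the conditional
expectation of this number. Each bad event is a linear system over $\F_2$, so
its conditional probability is found by Gaussian elimination.
By~\eqref{eq_sizes}, there are at most $L$ bits and at most $L$ bad events. At
the end no bad event occurs, as required. \qed
\end{proof}

\subsubsection*{Merging.}
A token is \emph{successful} in a merging lap if it has not dropped out,
$\lt{tick}$ has brought its clock to $0$ at least twice, and $\lt{wait}$ has
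brought its timer to a multiple of $L$ at least twice. At $\lt{merge}$, a
successful token replaces $\sigma_1$ by $\sigma_1\oplus d$. Then every token
replaces $\sigma$ by $(\sigma_2,\dots,\sigma_s,\sigma_1)$ and makes its memory
blank.

Each letter between $\lt{read}$ and $\lt{merge}$ applies the same permutation
of $\Omega$ to all tokens. With Lemma~\ref{lem_open} this
gives~\eqref{eq_distinct}.

\begin{lemma}
\label{lem_merge}
If the input is accepted, some merging lap of length at most $3L$ changes the
coordinate $\sigma$ of every token to $(\sigma_2,\dots,\sigma_s,0)$. If it is
rejected, every merging lap $v$ has loss at most $\frac{W}{m^2L}|v|$.
\end{lemma}
\begin{proof}
Suppose that the input is accepted. Use a correct test wherever a test is due.
Let each tour follow the computation of the guide, with $W-\ell$ letters
$\square'$ after every inner test. Take $2R$ blocks and $2L$ letters
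$\lt{wait}$. All discrepancies are zero and all tokens are successful. Each has
$d=\sigma_1$ by Claim~1 of Lemma~\ref{lem_open}. By~\eqref{eq_sizes}, the
length is $2L+N^{O(1)}2^{O(\ell)}\le3L$.

Now suppose that the input is rejected. Only twins can receive the same
position at $\lt{merge}$. Twins have the same $\gamma,b,z,t$ throughout the lap
and the same label after $\lt{read}$. So either both are successful or neither
is. They merge exactly when both are successful and their bits $d$ differ. In
particular, a lap with positive loss has more than $L$ letters and more than
$R$ blocks. It suffices to show that fewer than $K$ pairs merge, since the loss
is then less than $W/m^2$.

Assume that $K$ pairs merge, and select from each the token with $\sigma_1=0$.
By Claim~2 of Lemma~\ref{lem_open} the selected tokens have hidden value $0$.
By Claim~3 they lie in at most $k$ groups after $\lt{read}$. This remains true
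later, since the letters of $\mathcal G$ permute the groups. By
Lemma~\ref{lem_names}, there is a block at whose start the selected tokens have
distinct triples $(\gamma,u,b)$. These triples form a crew. Let $j$ be given
for it by Lemma~\ref{lem_tables}, and consider the $j$th tour of this block.

No selected token drops out, so all sweeps of the guide in this tour are
shorter than $4\ell$. A nonzero discrepancy, together with the places of the
groups when its first word is added, would be a challenge undetected at $j$.
Hence all discrepancies are zero. By the converse part of
Lemma~\ref{lem_test}, applied to the guide, the tour follows the whole
computation of the guide.

By Lemma~\ref{lem_seat}, all $K$ selected tokens are therefore seated during
one of the inner tests. Their triples $(\gamma,u,b)$ are still distinct,
because within a block the groups are permuted, the names are fixed and the
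head coordinates are shifted equally. So $K\ge W/m^2$ tokens with distinct
pairs (index, head coordinate) check this test with degree $m^2$, and none
drops out. This contradicts Corollary~\ref{cor_check}. \qed
\end{proof}

Putting the two kinds of laps together, we obtain the second main result.

\begin{theorem}
\label{th_main}
Let $E(x)=\exp(\frac1{30}(\ln x)^{1/6})$. Suppose that a polynomial time
algorithm approximates the reset threshold of $n$-state binary automata with a
sink within ratio
\[
O\Bigl(\frac{n\,E(\ln n)}{\ln n}\Bigr).
\]
Then every language accepted by a nondeterministic machine in polynomial time
and linear space can be decided on inputs of length $N$ in deterministic time
$2^{O(N/E(N))}$.
\end{theorem}
\begin{proof}
The input length is proportional to the configuration length, so we may keep
our meaning of $N$. Consider the automaton with exit laps and merging laps
defined above. Its alphabet has constant size.

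We first count its states. Every position needs $O(P)$ memories for the opening
test, and $O(J)$ memories for the parser, flags and single bits used elsewhere.
Long fingerprints are stored only in two situations.
\begin{itemize}
\item In the inner tests of tours, seated tokens need $O(Jq^{2m^2})$ memories.
Their positions form a fraction at most $k/2^g\le q^{-2m^2}$ of $\Omega$.
\item In the tests of exit laps, eligible tokens need $O(q^{2m})$ memories.
Their positions form a fraction $2^{-s}=q^{-2m}$ of $\Omega$.
\end{itemize}
Neither $\gamma$ nor $\sigma$ can change during a test, so no other position
needs these memories. The number of states is therefore between $|\Omega|$ and
$O(P|\Omega|)$. The same holds for the number $n$ of states of the binary
automaton given by Lemma~\ref{lem_binary}. In particular, $n=L^{1+o(1)}$ and
$\ln n=\Theta(N/E)$. The sets $X$ and $Y$ and all fields used have at most $L$
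elements. With Lemma~\ref{lem_tables}, the construction thus takes time
$L^{O(1)}$.

If the input is accepted, apply $\lt{clear}$ and then $s$ copies of the lap
from Lemma~\ref{lem_merge}. All tokens become eligible, and the lap from
Lemma~\ref{lem_exit} sends them to the sink. So the reset threshold is at most
$1+3sL+3sL\le7sL$.

If the input is rejected, every lap $v$ has loss at most $\frac{W}{m^2L}|v|$.
For merging laps this is Lemma~\ref{lem_merge}. For exit laps it follows from
Lemma~\ref{lem_exit}, since their timer has length $sL\ge mL$. By
Lemma~\ref{lem_loss}, the reset threshold is at least $|\Omega|m^2L/W$.

The quotient of the two bounds is $|\Omega|m/(14wW)$, and
Lemma~\ref{lem_binary} changes it by at most a constant factor. Up to a
constant factor, it is therefore at least
\[
\frac{n\,m}{P\,w\,N}=\frac{n\,E^{3+o(1)}}{N}.
\]
Since $\ln n=\Theta(N/E)$ and $E(\ln n)\le E$, the ratio of the algorithm is
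$O(nE^2/N)$. For large $N$ it distinguishes the two cases, in total time
$L^{O(1)}=2^{O(N/E)}$. \qed
\end{proof}

\begin{corollary}
\label{cor_main}
Suppose that some language accepted by a nondeterministic machine in polynomial
time and linear space cannot be decided in deterministic time $2^{o(N)}$. Then
for no constant $C$ can the reset threshold of binary automata be approximated
within ratio $O(n(\ln\ln n)^C/\ln n)$ in polynomial time. In particular, the
ratio $O(n/\log n)$ is impossible.
\end{corollary}

Theorem~\ref{th_main} shows that it even suffices for one such language to
require time $2^{N/(\log N)^{O(1)}}$. This holds, for example, if some
length-preserving function computable in polynomial time and linear space takes
that long to invert in the worst case. We do not assume the Exponential Time
Hypothesis for 3-SAT, whose refutation has recently been reported
(see~\cite{SH}).

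Duplicating a letter extends Theorems~\ref{th_polylog} and~\ref{th_main} to
every fixed alphabet with at least two letters. Both proofs also apply to
randomized approximation algorithms, for which they yield randomized
simulations.

By Theorem~\ref{th_GH}, the ratio $\lceil\varepsilon n\rceil$ is attainable in
polynomial time for every $\varepsilon>0$. Under the hypothesis of
Corollary~\ref{cor_main}, the upper and lower bounds now differ by a factor
$o(\ln n)$. We have not closed this gap: it remains open whether some ratio
$o(n)$ can be attained in polynomial time.

\end{document}
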